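\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\EE}{\operatorname{\mathsf{E}}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\symdif}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\title{A short proof of the asymptotic expansion of the bivariate empirical angular measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical angular measure is a rank-based estimator of the dependence between the extremes of two random variables. Lhaut and Segers expanded its error as a linear functional of the tail empirical process, uniformly in the angle and for every $L^p$-norm. We give a short and self-contained proof of this expansion. In suitable polar coordinates the estimator counts the points in a rectangle, and the effect of the ranks is the net number of points that they push across two of its sides. Doob's inequality and a fourth-moment bound suffice to estimate that number. We impose the bias condition at a fixed multiple of the threshold $k/n$. This follows from the original condition when $k$ is regularly varying with index less than one, and an example shows that without some such amendment the expansion is false.
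\end{abstract}

\section{Introduction and background}
\label{sec:intro}

Let $X=(X_1,X_2)$ be a random vector with continuous marginal distribution functions $F_1$ and $F_2$. The dependence between large values of $X_1$ and $X_2$ is described by the law $P$ of
$U:=(1-F_1(X_1),1-F_2(X_2))$ near the coordinate axes. As the margins are unknown, estimators of this dependence use ranks in place of $U$. The difficulty in their asymptotic theory is to measure the effect of that substitution.

\smallskip
\noindent\textbf{Regular variation.}\quad
We suppose that $s^{-1}P(s\,\cdot)$ converges vaguely on $[0,\infty]^2\setminus\{(\infty,\infty)\}$ to a measure $\Lambda$ as $s\downarrow0$. The limit satisfies $\Lambda(s\,\cdot)=s\Lambda(\cdot)$ for $s>0$, and both of its margins are Lebesgue measure on $[0,\infty)$; see \cite[Equation~(2.17)]{ES}. The following condition is Assumption~1 of \cite{LS}.

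\begin{assumption}[Smoothness]
\label{ass:smooth}
The measure $\Lambda$ gives no mass to the lines at infinity and has a Lebesgue density $\lambda$ that is continuous on $[0,\infty)^2\setminus\{(0,0)\}$.
\end{assumption}

We may therefore work on $(0,\infty)^2$, and $\lambda(sx,sy)=s^{-1}\lambda(x,y)$.

\smallskip
\noindent\textbf{Angular measure.}\quad
Fix $p\in[1,\infty]$. The angular measure has distribution function $\Phi_p(\theta):=\Lambda(C_{p,\theta})$, $\theta\in[0,\pi/2]$, where
\[
 C_{p,\theta}:=\bigl\{(x,y)\in(0,\infty)^2:\ \|(1/x,1/y)\|_p\ge1,\ \arctan(y/x)\le\theta\bigr\}.
\]
These are the sets of \cite{ES,LS}, up to a null set that does not depend on $\theta$. The ray $y=x\tan\theta$ meets the curve $\|(1/x,1/y)\|_p=1$ at abscissa $x_p(\theta):=\|(1,\cot\theta)\|_p$. For $p<\infty$, this curve is the graph of $y_p(x):=(1-x^{-p})^{-1/p}$, $x>1$.

\smallskip
\noindent\textbf{Empirical angular measure.}\quad
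Take independent copies $(X_{i1},X_{i2})$, $1\le i\le n$, of $X$, and write $R_{ij}$ for the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$. For integers $k=k(n)\to\infty$ with $k/n\to0$, the estimator is
\[
 \hPhi_p(\theta):=\frac1k\sum_{i=1}^n
 \1\Bigl\{\Bigl(\frac{n+1-R_{i1}}{k},\frac{n+1-R_{i2}}{k}\Bigr)\in C_{p,\theta}\Bigr\}.
\]

\smallskip
\noindent\textbf{Asymptotic distribution theory.}\quad
A functional central limit theorem for $\hPhi_p$ is due to Einmahl, de Haan and Piterbarg \cite{EHP} for $p=\infty$ and to Einmahl and Segers \cite{ES} for all $p$. Lhaut and Segers \cite[Theorem~2]{LS} strengthened it to an expansion on the original probability space, which they applied to goodness-of-fit testing in \cite{LStest}. We prove that expansion under the following condition.

\begin{assumption}[Vanishing bias]
\label{ass:bias}
The law $P$ has a density $c$, and $\sqrt k\,\cD(Mk/n)\to0$ for some $M>2^{1/p}$, where
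\[
 \cD(s):=\iint_{x\wedge y\le1,\ x\vee y\le1/s}|s\,c(sx,sy)-\lambda(x,y)|\d x\d y .
\]
\end{assumption}

Assumption~2 of \cite{LS} differs from this in two ways. It contains the further requirements
\begin{equation}
\label{eq:extra}
 \lim_{s\downarrow0}\cD(s)=0,\qquad \sqrt k\,\Phi_p(\tfrac kn)\to0,\qquad
 \sqrt k\,\{\Phi_p(\tfrac\pi2)-\Phi_p(\tfrac\pi2-\tfrac kn)\}\to0,
\end{equation}
which we do not need. It is also stated with $M=1$, although the bound on the bias term in \cite[Section~3.2]{LS} applies it with $M=2^{1/p}$. Taking $M>2^{1/p}$ is a correction to the statement: with either of those two values the expansion can fail (Proposition~\ref{prop:bias}).

The proof in \cite{LS} follows the design of \cite{EHP,ES}. The ranks turn $C_{p,\theta}$ into a random set, whose boundary is written as a graph by means of empirical quantile processes. This set is cut in two, each piece is enclosed between members of a specially built Vapnik--Chervonenkis class, and its $\Lambda$-measure is linearized region by region. A reflection argument then passes from $\theta\le\pi/4$ to all angles.

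The proof below needs no quantile processes, no entropy bounds and no weak convergence, and it treats all $\theta$ and $p$ together. It rests on two observations. First, if the angle is measured by $\log(y/x)$, then $\Lambda$ has a bounded and uniformly continuous density, and the linearization becomes a single dominated convergence argument. Second, the ranks move only about $\sqrt k$ points across the boundary of $C_{p,\theta}$, so that a law of large numbers is enough to count them.

Several ingredients are borrowed. Enclosing the random set between two simpler ones goes back to \cite{EHP}, and deterministic framing sets are used for concentration bounds in \cite{CJLSS}. Using compactness to replace an estimated transformation by deterministic ones is a familiar device in the theory of pseudo-observations; see \cite{GR,VW} for that theory. The martingale in Appendix~\ref{app:net} is classical \cite{SW}.

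\smallskip
\noindent\textbf{Outline.}\quad
Section~\ref{sec:main} states the results. The expansion is proved in Section~\ref{sec:proof}, using one univariate fact that is proved in Appendix~\ref{app:net}. Appendix~\ref{app:bias} concerns the constant $M$ and is not needed for the expansion.

\section{Main results}
\label{sec:main}

Let $U_i:=(1-F_1(X_{i1}),1-F_2(X_{i2}))$ and $V_i:=(n/k)U_i$, and define
\[
 \Lambda_n(A):=\frac1k\sum_{i=1}^n\1\{V_i\in A\},\qquad
 \mu_n(A):=\tfrac nkP(\tfrac knA),\qquad
 W_n:=\sqrt k\,(\Lambda_n-\mu_n).
\]
For a measurable function $\varphi$ with $|\varphi|\le K$, the integral $W_n(\varphi)$ is a sum of independent centred variables bounded by $2K/\sqrt k$. Expanding its powers gives
\begin{equation}
\label{eq:moments}
 \EE W_n(\varphi)^2\le\mu_n(\varphi^2),\qquad
 \EE W_n(\varphi)^4\le3\mu_n(\varphi^2)^2+4K^2\mu_n(\varphi^2)/k .
\end{equation}
The marginal tail empirical processes are $w_{jn}(x):=W_n(\{v:v_j\le x\})$ for $j=1,2$. As in \cite{LS}, they vanish for $x\ge n/k$. We work with the relative errors
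\[
 g_n:=(g_{1n},g_{2n}),\qquad g_{jn}(x):=w_{jn}(x)/x,\quad x>0 .
\]
For a pair $g=(g_1,g_2)$ of functions on $(0,\infty)$, put
\[
 \|g\|:=\max_{j=1,2}\,\sup_{x>0}\frac{|g_j(x)|}{q(x)},\qquad q(x):=1\vee x^{-3/4}.
\]
Let $\cH$ be the set of pairs whose components are bounded Lipschitz functions of $\log x$. All that we need to know about the margins is the following form of the known tightness of the weighted tail empirical process; compare \cite[Proposition~2]{LS}. Appendix~\ref{app:net} derives it from \eqref{eq:moments} and Doob's inequality.

\begin{proposition}[Finite approximation of the marginal processes]
\label{prop:net}
For every $\eps>0$ there is a finite set $H\subset\cH$ such that
$\limsup_{n\to\infty}\PP[\min_{h\in H}\|g_n-h\|>\eps]\le\eps$.
\end{proposition}

\begin{theorem}[Asymptotic expansion; Lhaut and Segers]
\label{thm:main}
Let $p\in[1,\infty]$. If Assumptions~\ref{ass:smooth} and~\ref{ass:bias} hold, then
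\begin{equation}
\label{eq:main}
 \sup_{\theta\in[0,\pi/2]}\bigl|\sqrt k\,\{\hPhi_p(\theta)-\Phi_p(\theta)\}-E_{n,p}(\theta)\bigr|=o_{\PP}(1),
\end{equation}
where
\begin{align*}
 E_{n,p}(\theta)&:=W_n(C_{p,\theta})
 +\int_0^{x_p(\theta)}\lambda(x,x\tan\theta)\{w_{1n}(x)\tan\theta-w_{2n}(x\tan\theta)\}\d x\\
 &\quad+\begin{dcases}
 \int_{x_p(\theta)}^\infty\lambda(x,y_p(x))\{y_p'(x)w_{1n}(x)-w_{2n}(y_p(x))\}\d x,&p<\infty,\\
 -w_{1n}(1)\int_1^{1\vee\tan\theta}\lambda(1,y)\d y-w_{2n}(1)\int_{1\vee\cot\theta}^\infty\lambda(x,1)\d x,&p=\infty.
 \end{dcases}
\end{align*}
\end{theorem}

As in \cite{ES}, the first integral is read as zero for $\theta\in\{0,\pi/2\}$. The consequences drawn in \cite[Section~2]{LS}, namely the limit law and the expansions of the angular probability measure and its quantile function, are not repeated here.

\medskip
\noindent\textbf{The constant in the bias assumption.}\quad
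Assumption~\ref{ass:bias} holds if $\cD(s)=O(s^\alpha)$ and $k=o(n^{2\alpha/(2\alpha+1)})$ for some $\alpha>0$. Hence Theorem~\ref{thm:main} contains the expansion as restated in \cite[Theorem~1]{LStest}. In general, $C_{p,\pi/2}$ reaches the point $(2^{1/p},2^{1/p})$, and the ranks bring in observations from slightly farther out. The law $P$ has to be controlled there too.

\begin{proposition}[Role of the constant $M$]
\label{prop:bias}
Let $p\in[1,\infty]$.
\begin{enumerate}
\item[(i)] Suppose that Assumption~\ref{ass:smooth} holds and that $\sqrt k\,\cD(k/n)\to0$. If $k(n)$ is regularly varying with index less than one, or if $\cD(2s)=O(\cD(s))$ as $s\downarrow0$, then Assumption~\ref{ass:bias} holds.
\item[(ii)] There are $P$ and $k(n)$ that satisfy Assumption~\ref{ass:smooth}, the conditions \eqref{eq:extra}, and $\sqrt k\,\cD(Mk/n)\to0$ for all $M\in[1,2^{1/p}]$, but for which \eqref{eq:main} is false.
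\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Write $\delta:=k^{-1/2}$ and
\[
 G_n(x,y):=\bigl(x\{1+\delta g_{1n}(x)\},\ y\{1+\delta g_{2n}(y)\}\bigr).
\]
Almost surely there are no ties, and then $G_n(V_i)$ has coordinates $(n+1-R_{ij})/k$. We index the sets by $t:=\log\tan\theta\in[-\infty,\infty]$, putting $C_t:=C_{p,\theta}$ and $\hC_t:=G_n^{-1}(C_t)$. Then $\hPhi_p(\theta)=\Lambda_n(\hC_t)$, and
\begin{equation}
\label{eq:decomp}
 \sqrt k\,\{\hPhi_p(\theta)-\Phi_p(\theta)\}
 =W_n(C_t)+\sqrt k\,(\mu_n-\Lambda)(C_t)+\sqrt k\,\{\Lambda_n(\hC_t)-\Lambda_n(C_t)\}.
\end{equation}
The first term is already part of $E_{n,p}$. We call the other two the \emph{bias term} and the \emph{rank term}.

\smallskip
\noindent\textbf{Outline of the proof.}\quad
Section~\ref{sec:polar} rewrites $\Lambda$ and $E_{n,p}$ in coordinates in which $C_t$ is a rectangle. Section~\ref{sec:terms} bounds the bias term and then treats the rank term on the event that $g_n$ is close to a fixed $h\in\cH$. By Proposition~\ref{prop:net}, finitely many such events suffice.

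\subsection{Polar coordinates}
\label{sec:polar}

Let $r:=1/\|(1/x,1/y)\|_p$ and $\tau:=\log(y/x)$, so that $C_t=\{r\le1,\ \tau\le t\}$. The inverse map is $(x,y)=(r\sigma_1(\tau),r\sigma_2(\tau))$, with $\sigma_1(\tau):=\|(1,e^{-\tau})\|_p\ge1$ and $\sigma_2(\tau):=\|(e^\tau,1)\|_p\ge1$. We have
\begin{equation}
\label{eq:kappa}
 (\log\sigma_1)'=-\kappa,\qquad(\log\sigma_2)'=1-\kappa,\qquad
 \kappa(\tau):=\begin{cases}1/(1+e^{p\tau}),&p<\infty,\\ \1\{\tau<0\},&p=\infty,\end{cases}
\end{equation}
except at $\tau=0$ when $p=\infty$. For every $p$, the function $\kappa$ takes values in $[0,1]$ and is Lipschitz on each side of $0$.

By \eqref{eq:kappa}, $\mathrm dx\d y=r\sigma_1\sigma_2\d r\d\tau$. Homogeneity of $\lambda$ then gives
\[
 \mathrm d\Lambda=f(\tau)\d r\d\tau,\qquad
 f:=\sigma_1\sigma_2\,\lambda(\sigma_1,\sigma_2)=\lambda(1/\sigma_2,1/\sigma_1).
\]
By Assumption~\ref{ass:smooth}, $f$ extends continuously to $[-\infty,\infty]$. It is therefore bounded and uniformly continuous. Also $\int f=\Phi_p(\pi/2)<\infty$, so that $f(\pm\infty)=0$.

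For a measurable pair $g$ with $\|g\|<\infty$, define the radial and angular displacements
\begin{align*}
 a_g(\tau)&:=\{1-\kappa(\tau)\}\,g_1(\sigma_1(\tau))+\kappa(\tau)\,g_2(\sigma_2(\tau)),\\
 b_g(r,\tau)&:=g_2(r\sigma_2(\tau))-g_1(r\sigma_1(\tau)),\qquad b_g(r,\pm\infty):=0,
\end{align*}
and the resulting flux into the rectangle $C_t$,
\[
 L_t(g):=-f(t)\int_0^1b_g(r,t)\d r-\int_{-\infty}^ta_g(\tau)f(\tau)\d\tau .
\]
The map $L_t$ is linear. Since $|a_g|\le\|g\|$, $|b_g(r,t)|\le2q(r)\|g\|$ and $\int_0^1q=4$,
\begin{equation}
\label{eq:Lbound}
 \sup_t|L_t(g)|\le K_0\|g\|,\qquad K_0:=8\sup f+\textstyle\int f .
\end{equation}
Moreover,
\begin{equation}
\label{eq:E}
 E_{n,p}(\theta)=W_n(C_t)+L_t(g_n).
\end{equation}
Indeed, $x_p(\theta)=\sigma_1(t)$, and the substitution $x=r\sigma_1(t)$ turns the first integral in $E_{n,p}$ into the first term of $L_t(g_n)$. The last line of $E_{n,p}$ gives the second term. For $p<\infty$, substitute $(x,y_p(x))=(\sigma_1(\tau),\sigma_2(\tau))$, where $\tau$ runs from $t$ down to $-\infty$, $\mathrm dx=-\kappa\sigma_1\d\tau$ and $y_p'(x)\d x=(1-\kappa)\sigma_2\d\tau$. For $p=\infty$, substitute $y=e^\tau$ and $x=e^{-\tau}$ in the two integrals.

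\subsection{The bias term and the rank term in \eqref{eq:decomp}}
\label{sec:terms}

\noindent\textbf{The bias term.}\quad
Let $n/k\ge M$. By rescaling, the total variation of $\mu_n-\Lambda$ on $\{x\wedge y\le M,\ x\vee y\le n/k\}$ equals $M\cD(Mk/n)$. Both measures give mass $M$ to $\{x\le M\}$, and $\mu_n$ is carried by $(0,n/k]^2$. Hence
\[
 \Lambda(x\le M,\ y>n/k)=(\mu_n-\Lambda)(x\le M,\ y\le n/k)\le M\cD(Mk/n),
\]
and likewise with $x$ and $y$ exchanged. By Assumption~\ref{ass:bias},
\begin{equation}
\label{eq:bias}
 |\mu_n-\Lambda|(x\wedge y\le M)=o(\delta).
\end{equation}
The set in \eqref{eq:bias} contains $\{r\le2^{-1/p}M\}$, and $2^{-1/p}M>1$. In particular, the bias term tends to zero uniformly in $t$. In view of \eqref{eq:decomp} and \eqref{eq:E}, it remains to prove that
\begin{equation}
\label{eq:goal}
 \Delta_n:=\sup_t\bigl|\sqrt k\,\{\Lambda_n(\hC_t)-\Lambda_n(C_t)\}-L_t(g_n)\bigr|=o_{\PP}(1).
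\end{equation}

\smallskip
\noindent\textbf{The rank term.}\quad
Fix $\eps>0$ and $h\in\cH$, and write $a=a_h$ and $b=b_h$. Below, the symbols $O$ and $o$ denote deterministic bounds that may depend on $\eps$ and $h$, but are uniform in $t$ and in the point considered. The functions $a$ and $b$ are bounded, and by \eqref{eq:kappa}, $b(r,\cdot)$ is Lipschitz on $\R$, uniformly in $r$. Thus, for large $n$ and all $r$,
\begin{equation}
\label{eq:mono}
 t\mapsto t-\delta b(r,t)\quad\text{is an increasing homeomorphism of }[-\infty,\infty].
\end{equation}
Define the deterministic sets
\begin{align*}
 B_t^\pm&:=\bigl\{r\le1-\delta a(\tau)\pm3\eps\delta,\quad\tau\le t-\delta b(r,t)\pm3\eps\delta q(r)\bigr\},\\
 N&:=\{r\le k^{-3/5}\}\cup\{|r-1|\vee|\tau|\le k^{-1/3}\}.
\end{align*}
The second part of $N$ is there because $\kappa$ jumps when $p=\infty$. For large $n$, all these sets are covered by \eqref{eq:bias}. As $\Lambda(N)=O(k^{-3/5})$, we get $\EE\Lambda_n(N)=\mu_n(N)=o(\delta)$.

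\begin{lemma}[Framing]
\label{lem:frame}
For large $n$, on the event $\{\|g_n-h\|\le\eps\}$, we have $B_t^-\setminus N\subset\hC_t\subset B_t^+\cup N$ for all $t$.
\end{lemma}

\begin{proof}
Let $v=(v_1,v_2)\notin N$ have polar coordinates $(r,\tau)$. Since $v_j\ge r>k^{-3/5}$, we have $\delta g_{jn}(v_j)=O(\delta q(r))$ and $\delta q(r)\le k^{-1/20}$. So $\xi_j:=\log\{1+\delta g_{jn}(v_j)\}$ satisfies
\begin{equation}
\label{eq:xi}
 |\xi_j-\delta h_j(v_j)|\le\{\eps+o(1)\}\,\delta q(r).
\end{equation}
As $\log r=\log v_1-\log\sigma_1(\tau)$, the polar coordinates $(\hat r,\hat\tau)$ of $G_n(v)$ are given by
\begin{equation}
\label{eq:move}
 \hat\tau-\tau=\xi_2-\xi_1,\qquad\log(\hat r/r)=\xi_1+\int_\tau^{\hat\tau}\kappa .
\end{equation}
Both quantities are $O(\delta q(r))$, and hence $o(1)$.

\emph{The angle.} We have $b(r,\tau)=b(r,\hat\tau)+o(1)$, so \eqref{eq:xi} and \eqref{eq:move} give
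$|\tau-\{\hat\tau-\delta b(r,\hat\tau)\}|\le3\eps\delta q(r)$. By \eqref{eq:mono},
\[
 \tau\le t-\delta b(r,t)-3\eps\delta q(r)\ \Longrightarrow\ \hat\tau\le t
 \ \Longrightarrow\ \tau\le t-\delta b(r,t)+3\eps\delta q(r).
\]

\emph{The radius.} It remains to show that
\begin{equation}
\label{eq:radius}
 r\le1-\delta a(\tau)-3\eps\delta\ \Longrightarrow\ \hat r\le1
 \ \Longrightarrow\ r\le1-\delta a(\tau)+3\eps\delta .
\end{equation}
The ratio $\hat r/r$ is $1+o(1)$, and is $1+O(\delta)$ if $r\ge1/2$. So if $|r-1|>k^{-1/3}$, each of the three inequalities in \eqref{eq:radius} is equivalent to $r\le1$. If $|r-1|\le k^{-1/3}$, then $|\tau|>k^{-1/3}$ and $\hat\tau=\tau+O(\delta)$, so $\tau$ and $\hat\tau$ lie on the same side of $0$. Then \eqref{eq:move} yields
\[
 \hat r-r=\{1-\kappa(\tau)\}\,\xi_1+\kappa(\tau)\,\xi_2+o(\delta).
\]
In this case $q(r)=1+o(1)$ and $h_j(v_j)=h_j(\sigma_j(\tau))+o(1)$. By \eqref{eq:xi}, $|\hat r-r-\delta a(\tau)|\le3\eps\delta$, which implies \eqref{eq:radius}.
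\end{proof}

In the next two lemmas, $B_t$ stands for either $B_t^+$ or $B_t^-$.

\begin{lemma}[Mass of the framing sets]
\label{lem:mass}
Uniformly in $t$, we have $\Lambda(B_t\symdif C_t)=O(\delta)$ and
\[
 \bigl|\sqrt k\,\{\Lambda(B_t)-\Lambda(C_t)\}-L_t(h)\bigr|\le3K_0\eps+o(1).
\]
\end{lemma}

\begin{proof}
Write $\1_{C_t}=IJ$ and $\1_{B_t}=I'J'$, where $I,I'$ are the indicators of the constraints on $r$ and $J,J'$ those of the constraints on $\tau$. Then
\[
 I'J'-IJ=(I'-I)J+I(J'-J)+(I'-I)(J'-J).
\]
Integrating first over $r$,
\[
 \int(I'-I)J\d\Lambda=\delta\int_{-\infty}^t\{-a(\tau)\pm3\eps\}f(\tau)\d\tau .
\]
The other two terms vanish if $t=\pm\infty$. For finite $t$, put $\beta(r):=-b(r,t)\pm3\eps q(r)$, so that $|\beta|\le Kq$ for a constant $K$. Integrating first over $\tau$,
\[
 \int I(J'-J)\d\Lambda=\int_0^1\!\!\int_t^{t+\delta\beta(r)}f(\tau)\d\tau\d r
 =\delta f(t)\int_0^1\beta(r)\d r+o(\delta).
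\]
Here the error is at most $\delta\int_0^1Kq(r)\,\omega(\delta Kq(r))\d r$, with $\omega$ the bounded modulus of continuity of $f$, and this is $o(\delta)$ by dominated convergence. The third term vanishes outside a rectangle with centre $(1,t)$ and sides $O(\delta)$, which has mass $O(\delta^2)$. Adding the three integrals proves the second claim. The integrals of the absolute values are $O(\delta)$ by the same computations, which proves the first.
\end{proof}

\begin{lemma}[Counting]
\label{lem:count}
We have $\sup_t|W_n(B_t)-W_n(C_t)|=o_{\PP}(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, the sets $B_t$ increase with $t$, as do the sets $C_t$. The function $t\mapsto\mu_n(B_t)+\mu_n(C_t)$ is bounded by $4M$, and it is continuous because $\mu_n$ has a density. Choose points $-\infty=t_0<\dots<t_m=\infty$, with $m=O(k^{3/4})$, between which it increases by at most $k^{-3/4}$. For $t\in[t_{l-1},t_l]$, monotonicity gives
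\[
 W_n(B_{t_{l-1}})-W_n(C_{t_l})-k^{-1/4}\le W_n(B_t)-W_n(C_t)\le W_n(B_{t_l})-W_n(C_{t_{l-1}})+k^{-1/4}.
\]
By Lemma~\ref{lem:mass} and \eqref{eq:bias}, each of the $2m$ pairs $(B,C)$ in the outer members has $\mu_n(B\symdif C)=O(\delta)$. By \eqref{eq:moments}, $\EE\{W_n(B)-W_n(C)\}^4=O(1/k)$. The maximum of $|W_n(B)-W_n(C)|$ over these pairs thus has fourth moment $O(m/k)=O(k^{-1/4})$.
\end{proof}

\smallskip
\noindent\textbf{Conclusion of the proof of Theorem~\ref{thm:main}.}\quad
On the event $\{\|g_n-h\|\le\eps\}$, Lemma~\ref{lem:frame} gives
\[
 \Lambda_n(B_t^-)-\Lambda_n(N)\le\Lambda_n(\hC_t)\le\Lambda_n(B_t^+)+\Lambda_n(N),
\]
where $\Lambda_n(N)=o_{\PP}(\delta)$. By Lemma~\ref{lem:count} and \eqref{eq:bias}, uniformly in $t$,
\[
 \sqrt k\,\{\Lambda_n(B_t^\pm)-\Lambda_n(C_t)\}=\sqrt k\,\{\Lambda(B_t^\pm)-\Lambda(C_t)\}+o_{\PP}(1).
\]
Lemma~\ref{lem:mass}, together with \eqref{eq:Lbound} applied to $g_n-h$, now shows that $\Delta_n\le4K_0\eps+o_{\PP}(1)$ on this event. Letting $h$ range over the finite set $H$ of Proposition~\ref{prop:net}, we obtain $\limsup_n\PP[\Delta_n>5K_0\eps]\le\eps$. As $\eps$ is arbitrary, \eqref{eq:goal} follows.\qed

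\appendix
\bigskip
\begin{center}
\Large\textbf{Supplement}
\end{center}

\section{Proof of Proposition~\ref{prop:net}}
\label{app:net}

It is enough to treat one coordinate $j$. Put $Y(z):=g_{jn}(1/z)$ for $z>0$ and $Y(0):=0$. With $u=1\wedge k/(nz)$,
\[
 Y(z)=\frac{\sqrt k}{n}\sum_{i=1}^n\Bigl(\frac{\1\{U_{ij}\le u\}}{u}-1\Bigr).
\]
Given $U_{ij}\le u$, the variable $U_{ij}$ is uniform on $[0,u]$. Hence $Y$ is a martingale in $z$. Its paths are left-continuous, so Doob's inequality applies: for $z<z'$, $\rho>0$ and $\alpha\in\{2,4\}$,
\[
 \PP\Bigl[\sup_{[z,z']}|Y-Y(z)|>\rho\Bigr]\le\rho^{-\alpha}\EE|Y(z')-Y(z)|^\alpha .
\]
Further, $Y(z)=W_n(\varphi_z)$ with $\varphi_z(v):=z\1\{zv_j\le1\}$. The margins of $\mu_n$ are bounded by Lebesgue measure, so $\mu_n((\varphi_{z'}-\varphi_z)^2)\le z'-z$. By \eqref{eq:moments}, the increment $Y(z')-Y(z)$ has second moment at most $z'-z$ and, for fixed $z$ and $z'$, fourth moment at most $3(z'-z)^2+o(1)$.

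For positive integers $l_0,d,K$, put $T:=2^{l_0}$ and $z_l:=lT/d$. Using the blocks $[2^l,2^{l+1}]$ for the first line, we get
\begin{align*}
 \PP\Bigl[\sup_{z\ge T}z^{-3/4}|Y(z)|>\eps\Bigr]&\le\sum_{l\ge l_0}\frac{2^{l+1}}{\eps^22^{3l/2}},\\
 \PP\Bigl[\max_{0\le l<d}\ \sup_{[z_l,z_{l+1}]}|Y-Y(z_l)|>\eps\Bigr]&\le\frac{3T^2}{d\,\eps^4}+o(1),\\
 \PP\Bigl[\sup_{[0,T]}|Y|>K\Bigr]&\le\frac{T}{K^2}.
\end{align*}
Choose $l_0$, and then $d$ and $K$, so that the three bounds add up to less than $\eps$ for large $n$.

Suppose that none of the three events occurs. Round $Y(z_0),\dots,Y(z_d)$ towards zero to multiples of $\eps$, interpolate linearly, and continue by a constant beyond $T$. The resulting function $\tilde Y$ belongs to a finite set that does not depend on $n$. It satisfies $|Y-\tilde Y|\le3\eps$ on $[0,T]$ and $|Y(z)-\tilde Y(z)|\le2\eps z^{3/4}$ for $z\ge T$. So $h_j(x):=\tilde Y(1/x)$ satisfies $|g_{jn}-h_j|\le3\eps q$. Finally, $h_j$ is bounded, and it is Lipschitz in $\log x$ because $z\tilde Y'(z)$ is bounded. Apply this to $j=1,2$ with $\eps/3$ in place of $\eps$.\qed

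\section{Proof of Proposition~\ref{prop:bias}}
\label{app:bias}

By homogeneity of $\lambda$, for $0<s\le1$,
\begin{equation}
\label{eq:sD}
 s\,\cD(s)=\iint_{[0,1]^2\cap\{x\wedge y\le s\}}|c-\lambda|\d x\d y .
\end{equation}

\noindent\textbf{Part (i).}\quad
If $\cD(2s)=O(\cD(s))$, take $M=4$. If $k$ is regularly varying with index $\alpha<1$, fix $M$, choose $\rho>0$ with $\rho^{\alpha-1}>M$, and put $n':=\lfloor\rho n\rfloor$ and $k':=k(n')$. Then $k'\sim\rho^\alpha k$ and $k'/n'\sim\rho^{\alpha-1}k/n$. As \eqref{eq:sD} is nondecreasing in $s$, we get $\sqrt k\,\cD(Mk/n)=O(\sqrt{k'}\,\cD(k'/n'))\to0$.

\smallskip
\noindent\textbf{Part (ii).}\quad
Let $\gamma:=2^{1/p}$. We place a cluster of about $\sqrt k$ observations just beyond the point $(\gamma,\gamma)$, close enough for the ranks to move it into $C_{p,\pi/2}$.

\emph{The law $P$.} Let $\lambda(x,y):=(xy)^{-1/2}\chi(\log(y/x))$, where $\chi$ is even, continuous, positive on $(-\log5,\log5)$ and zero elsewhere. Normalize $\chi$ so that $\int_0^\infty\lambda(1,y)\d y=1$. Then $\Lambda$ has Lebesgue margins and satisfies Assumption~\ref{ass:smooth}, the angular measure has no mass near $0$ or $\pi/2$, and $\eta:=\min_{[1,4]^2}\lambda>0$. The function $\lambda_0:=\lambda\1\{x\wedge y\le1/5\}$ is supported in $[0,1]^2$. Its two margins have the same density $m\le1$, with $m=1$ on $(0,1/5]$ and $\int m\le2/5$. Hence
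\[
 c_0(x,y):=\lambda_0(x,y)+\frac{\{1-m(x)\}\{1-m(y)\}}{\int_0^1(1-m)},\qquad(x,y)\in[0,1]^2,
\]
is a copula density that equals $\lambda$ on $\{x\wedge y\le1/5\}$.

For $l\ge3$, let $s_l:=4^{-l}$, $k_l:=4^{l^2}$, $\delta_l:=k_l^{-1/2}$, $I_l:=(\gamma,\gamma+\delta_l)$ and $J:=(3,4)$. Put
\[
 \psi_l(x,y):=\eta\delta_l\,\phi_l(x)\phi_l(y),\qquad\phi_l:=\delta_l^{-1}\1_{I_l}-\1_J .
\]
This function has zero margins and is at least $-\eta$. It has mass $\eta\delta_l$ on each of $I_l^2$ and $J^2$, and mass $-\eta\delta_l$ on each of the mixed blocks $I_l\times J$ and $J\times I_l$. Since the squares $(s_l,4s_l)^2$ are disjoint and lie in $[0,1/5]^2$,
\[
 c(x,y):=c_0(x,y)+\sum_{l\ge3}s_l^{-1}\psi_l(x/s_l,y/s_l)
\]
is a copula density. Let $P$ be its law. The $i$th summand contributes at most $4\eta\delta_is_i$ to \eqref{eq:sD}, and contributes nothing unless $\gamma s_i<s$. Therefore
\begin{equation}
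\label{eq:Dsmall}
 \cD(s)\le6\eta\delta_{l+1}\qquad\text{for }s\le\gamma s_l .
\end{equation}
In particular $\cD(s)\to0$, and $s^{-1}P(s\,\cdot)$ converges vaguely to $\Lambda$.

\emph{The sequence $k$.} For $n\ge64$, let $k(n):=\max_{l\ge3}\min(k_l,\lfloor ns_l\rfloor)$, which increases to infinity. An index $l$ attaining the maximum has $k\le k_l$ and $k/n\le s_l$, and it tends to infinity with $n$. So $k/n\to0$, the conditions \eqref{eq:extra} hold, and \eqref{eq:Dsmall} gives $\sqrt k\,\cD(Mk/n)\le6\eta\delta_{l+1}/\delta_l\to0$ for $M\le\gamma$.

\emph{Failure of the expansion.} Take $\theta=\pi/2$, that is, $t=\infty$, and consider the subsequence $n=k_l/s_l$, along which $k=k_l$ and $\delta=\delta_l$. Let $\Lambda_n^\circ$ be formed like $\Lambda_n$, but from a sample whose density is $c$ with the $l$th summand omitted. Couple the two samples maximally, pair by pair. Then $\Lambda_n$ arises from $\Lambda_n^\circ$ by adding $\{\eta+o_{\PP}(1)\}\sqrt k$ points to each of $I_l^2$ and $J^2$, and removing $\{\eta+o_{\PP}(1)\}\sqrt k$ points from each mixed block.

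The mean of $\Lambda_n^\circ$ satisfies \eqref{eq:bias} with $M=4$, since only the summands of index greater than $l$ contribute. The proof of \eqref{eq:goal} uses no relation between $g_n$ and $\Lambda_n$. It needs only Proposition~\ref{prop:net} for the former, and \eqref{eq:moments}, \eqref{eq:bias} and absolute continuity of the mean for the latter. So \eqref{eq:goal} holds for $\Lambda_n^\circ$, with $g_n$ and $\hC_t$ still computed from the sample from $P$. The four blocks miss $C_\infty$, so $\Lambda_n(C_\infty)=\Lambda_n^\circ(C_\infty)$ and the bias term tends to zero. By \eqref{eq:decomp} and \eqref{eq:E},
\begin{equation}
\label{eq:rem}
 \sqrt k\,\{\hPhi_p(\tfrac\pi2)-\Phi_p(\tfrac\pi2)\}-E_{n,p}(\tfrac\pi2)
 =\sqrt k\,(\Lambda_n-\Lambda_n^\circ)(\hC_\infty)+o_{\PP}(1).
\end{equation}

By the Lindeberg central limit theorem, $(w_{1n}(\gamma+\delta),w_{2n}(\gamma+\delta))$ is asymptotically centred normal with variances $\gamma$ and covariance $\Lambda((0,\gamma]^2)\ge0$. The event $A_n$ that both components are at most $-1$ therefore has a positive limiting probability. On $A_n$, both coordinate maps of $G_n$, being nondecreasing, send $I_l$ into $[0,\gamma]$. Also, by Proposition~\ref{prop:net}, $G_n$ tends to the identity in probability, uniformly on $[1,4]^2$. Hence on $A_n$, apart from an event of vanishing probability, $\hC_\infty$ contains $I_l^2$ and misses $J^2$. It misses the mixed blocks if $p<\infty$ and contains them if $p=\infty$. So on $A_n$, the right-hand side of \eqref{eq:rem} is $\eta+o_{\PP}(1)$ if $p<\infty$ and $-\eta+o_{\PP}(1)$ if $p=\infty$. In both cases \eqref{eq:main} fails.\qed

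\end{document}
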